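# The Kuramoto–Sivashinsky limit of the free-surface Navier–Stokes equations for a falling film

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a rigorous derivation of the Kuramoto–Sivashinsky equation from the free boundary Navier–Stokes equations for a film flowing on, or hanging under, an inclined wall. We work in the classical regime of strong surface tension, in two and three dimensions, with a Reynolds number that is not assumed close to the critical one. The only restriction on it is the spectral stability of the odd modes of plane Poiseuille flow, which we verify for Reynolds numbers up to 31. The relative error is of the order of the aspect ratio. If purely transverse modes are stable, the solution is global and follows the Kuramoto–Sivashinsky flow on every time window, however many streamwise modes are unstable. The proof uses a space-time version of the Wiener–Sobolev spaces introduced by Gancedo, Granero-Belinchón and Scrobogna for the Muskat problem.

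## 1 Introduction

A viscous film on a wall of inclination $\theta$ is unstable to long waves when its Reynolds number exceeds $R_c=\frac54\cot\theta$ [Be, Y]. For $\theta>\pi/2$ the film hangs under the wall, and the Rayleigh–Taylor mechanism adds to the instability. Starting from Benney's expansion [Bn], Homsy [H], Nepomnyashchy [N] and Sivashinsky and Michelson [SM] formally derived an equation for the resulting waves when surface tension is strong. This is the Kuramoto–Sivashinsky (KS) equation. The purpose of this paper is to prove that it describes the solutions of the complete free boundary problem.

### 1.1 Some prior results

For stable films, global existence and decay were proved by Teramoto [Te], by Nishida, Teramoto and Win [NTW], and by Uecker [U]. Sun and Shen [SS] justified a *linear* long-wave equation for $R>R_c$. Bresch and Noble [BN] justified a shallow water model. Abraham and Wheeler [AW] recently constructed steady roll waves by global bifurcation.

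The closest work is that of Ueno and Iguchi [UI], based on [USI]. For two-dimensional flows with $R\ll R_c$ and small $\theta$, they justify several Burgers-type equations. One of these would become KS for $R>R_c$. They leave that case open because no estimate uniform in the aspect ratio is available there. KS has been derived rigorously from a Stefan-type model [BHL], but I know of no such derivation from the film equations.

The one-dimensional KS equation has an absorbing ball [I, G, CEES]. The two-dimensional equation for a vertical wall was studied by Pinto [P], and the unbounded growth of transverse modes in related film models is discussed in [TPP]. The saturation of the Rayleigh–Taylor instability by a flow was predicted from KS in [BFLS].

### 1.2 The Eulerian formulation

Let $d\in\{1,2\}$, $x\in\mathbb R^d$ and $h=1+\eta$. The fluid occupies $\Omega(t)=\{0<z<h(t,x)\}$, and we write $u=(u_h,u_z)$. In units of the mean depth and of the surface speed of the flat film,

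$$
\begin{cases}
R(\partial_tu+u\cdot\nabla u)-\operatorname{div}(2Du-\Pi I)=2\mathbf e_1-2c_\theta\mathbf e_z,\quad \operatorname{div}u=0&\text{in }\Omega(t),\\
(2Du-\Pi I)\mathbf n=W\kappa\,\mathbf n,\quad \partial_t\eta=u\cdot(-\nabla\eta,1)&\text{on }z=h,\\
u=0&\text{on }z=0.
\end{cases}\tag{1.1}
$$

Here $Du$ is the symmetric gradient, $\Pi$ the pressure, $c_\theta=\cot\theta$, $\kappa=\operatorname{div}(\nabla\eta/\sqrt{1+|\nabla\eta|^2})$, and $W$ the inverse capillary number. The flat film is $\eta=0$, $u=U(z)\mathbf e_1$, where $U(z)=2z-z^2$.

Let $Q(v)=\int_0^hv_h\,dz$ be the flux. Testing against solenoidal fields $v$ that vanish on the wall gives

$$
\begin{gathered}
\int_{\Omega}\big[R(\partial_tu+u\cdot\nabla u)\cdot v+2Du:Dv\big]+\int\big(\nabla(2c_\theta\eta-W\kappa)-2\mathbf e_1\big)\cdot Q(v)\,dx=0,\\
\partial_t\eta+\operatorname{div}Q(u)=0.
\end{gathered}\tag{1.2}
$$

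### 1.3 The long-wave scaling

We fix $R>0$, $\theta\in(0,\pi)$ and $L_1,\dots,L_d>0$. We let $W=3\varepsilon^{-2}$, take period $L_i/\varepsilon$ in $x_i$, and set

$$X=\varepsilon(x-2t\mathbf e_1),\qquad T=\varepsilon^2t,\qquad \eta=\varepsilon N(T,X).$$

The formal limit as $\varepsilon\to0$, on the torus $\mathbb T_L$ with periods $L_i$, is

$$\partial_Tn+4n\partial_1n+\tfrac{8R}{15}\partial_1^2n-\tfrac23c_\theta\Delta n+\Delta^2n=0.\tag{KS}$$

Its linear part has symbol $p(K)=|K|^4+\frac23c_\theta|K|^2-\frac{8R}{15}K_1^2$. We also write $p$ for the corresponding operator. If $R>R_c$, the number of unstable modes tends to infinity with $L_1$. Modes independent of $X_1$ are stable exactly when

$$d=1\qquad\text{or}\qquad(2\pi/L_2)^2>-\tfrac23c_\theta.\tag{T}$$

This condition is automatic for $\theta\le\pi/2$.

The KS equation cannot see short-wave shear instabilities, so these must be excluded. Let $R_*\in(0,\infty]$ be the supremum of the $R$ for which

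$$
(\partial_y^2-k^2)^2\varphi=(\varsigma+i\alpha U)(\varphi''-k^2\varphi)+2i\alpha\varphi,\qquad \varphi(0)=\varphi'(0)=\varphi(1)=\varphi''(1)=0,\tag{OS}
$$

has only the zero solution whenever $k>0$, $\alpha\in[-Rk,Rk]$ and $\operatorname{Re}\varsigma\ge0$. This is the Orr–Sommerfeld problem for the modes of plane Poiseuille flow with odd stream function. The Tollmien–Schlichting instability belongs to the other parity.

**Lemma 1.1.** $R_*>31$.

*Proof.* Let $\|\cdot\|$ be the norm of $L^2(0,1)$ and put $\phi(y)=\int_0^y|\varphi'|$. Multiply (OS) by $\bar\varphi$, integrate and take real parts:

$$\|\varphi''\|^2+2k^2\|\varphi'\|^2\le|\alpha|\int_0^12(1-y)\phi\phi'=|\alpha|\,\|\phi\|^2\le\frac{4Rk}{\pi^2}\|\varphi'\|^2.$$

Euler's buckling inequality for a clamped–hinged rod gives $\|\varphi''\|^2\ge x_0^2\|\varphi'\|^2$, where $x_0=4.49\ldots$ is the first positive root of $\tan x=x$. The left side is therefore at least $2\sqrt{40}\,k\|\varphi'\|^2$. Finally, $\pi^2\sqrt{40}/2>31$. ∎

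### 1.4 Methodology

We follow the strategy of Gancedo, Granero-Belinchón and Scrobogna [GGS]. They flatten a thin layer by a regularizing map and estimate the bulk problem for each horizontal frequency as a problem in the vertical variable. They then sum in $\ell^1$, which gives an algebra in which the nonlinear terms are perturbations. They observe that this does not depend on the flow being irrotational.

Here the bulk problem is the time-dependent Orr–Sommerfeld system, so we also take the $L^1$ norm in the time frequency. Both the linear and the product estimates then reduce to pointwise inequalities between weights.

The main obstacle comes from capillary waves of length comparable to the depth. Their frequency is of order $\varepsilon^{-1}$, so the natural resolvent bound loses a factor $\varepsilon^{-1}$. The quasilinear terms have relative size $\varepsilon$, which is exactly borderline. We show that friction at the wall reduces the loss to $o(\varepsilon^{-1})$. The Burgers term is not small, and we keep it in the equation solved at each step of the iteration.

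Several other ingredients are borrowed. The Piola transformation and the Laplace transform are used as in Beale [B1, B2]. Coercivity with half a time derivative goes back to Kaplan [K], and Wiener norms for interface problems to Duchon and Robert [DR]. The transfer of an absorbing ball from an amplitude equation to the full system is due to Schneider [S].

### 1.5 Notation and functional spaces

The variables dual to $(T,X)$ are $(\Lambda,K)$, with $K$ in the dual lattice of $\mathbb T_L$. We put $\lambda=\varepsilon^2\Lambda$, $k=\varepsilon K$, $\hat k=k/|k|$ and $\langle k\rangle=(1+|k|^2)^{1/2}$. Implicit constants may depend on $R,\theta,L$, but never on $\varepsilon\le1$, $\Lambda$ or $K$. We use the weights

$$
\mu=|\lambda|+\langle k\rangle^2,\quad g=\frac1{\mu\langle k\rangle},\quad j=\frac{\langle K\rangle}{\langle k\rangle},\quad E=|\Lambda|+|K|^4g,\quad \omega=\frac{E}{|K|g^{1/2}}.
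$$

Note that $g\le1\le j\le\varepsilon^{-1}$. For $K\ne0$,

$$E\gtrsim|K|\min(j^3,j/\varepsilon)\ge|K|j^2,\qquad\text{hence}\qquad\omega\gtrsim j^2g^{-1/2}.\tag{1.3}$$

Indeed, if $|\lambda|\le\langle k\rangle^2$ then $g\ge\frac12\langle k\rangle^{-3}$. Otherwise $g\ge(2|\lambda|\langle k\rangle)^{-1}$, and the arithmetic–geometric mean inequality gives $E\gtrsim|K|^2\varepsilon^{-1}\langle k\rangle^{-1/2}$.

The Fourier coefficients of velocities lie in

$$\mathbb V_k=\{v\in H^1((0,1);\mathbb C^{d+1}):\ v(0)=0,\ ik\cdot v_h+v_z'=0\},\qquad\|v\|_\lambda^2=\|v'\|^2+\mu\|v\|^2.$$

An element of $\mathbb V_k$ is determined by $v_h$. We write $\|v\|_0$ for this norm at $\lambda=0$, and $\|F\|_\lambda^*$ for the dual norm of an antilinear functional $F$. We set

$$\|(N,V)\|_{\mathcal X}=\omega|N|+\|V\|_\lambda,\qquad\|(f,F)\|_{\mathcal Y}=\frac{|f|}{|K|g^{1/2}}+\|F\|^*_\lambda.$$

The functions $N$ and $f$ always have zero mean, so the first terms are absent when $K=0$.

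The Wiener norms on the torus are $|n|_{\mathbb A^r}=\sum_K\langle K\rangle^r|\hat n(K)|$, and $\mathbb A=\mathbb A^0$. For functions of $(T,X)$ and a weight $\nu$ evaluated at $\Lambda=i\tau$, put

$$|f|_\nu=\sum_K\int_{\mathbb R}\nu\,|\hat f(\tau,K)|\,d\tau.$$

The Wiener–Sobolev norms $|\cdot|_{\mathcal X}$, $|\cdot|_{\mathcal Y}$ and $|\cdot|_{\nu\mathcal Y}$ are defined in the same way, with integrands $\|\cdot\|_{\mathcal X}$, $\|\cdot\|_{\mathcal Y}$ and $\nu\|\cdot\|_{\mathcal Y}$. The weights $1$, $g^{-1/2}$ and $j^2g^{-1/2}$ are submultiplicative up to a constant. They therefore define Banach algebras, uniformly in $\varepsilon$.

All our weights change by at most a factor $C\langle\tau'\rangle^2$ under $\tau\mapsto\tau+\tau'$. Hence multiplication by smooth cutoffs in $T$ is uniformly bounded. Fix $\beta\in C_c^\infty(-1,1)$, equal to $1$ near $0$, such that the functions $\beta_l=\beta(\cdot-l)$, $l\in\mathbb Z$, sum to $1$. For any of the above norms $\mathcal E$, or for $\mathcal E=L^2_{T,X}$, and for functions vanishing on $T\le-1$, define

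$$[f]_{\mathcal E,\sigma}=\sup_le^{-\sigma l}|\beta_lf|_{\mathcal E}\quad(\sigma\ge0),\qquad[f]_{\mathcal E}=[f]_{\mathcal E,0}.$$

An operator is called *causal* if its output up to any time depends only on its input up to that time.

**Lemma 1.2.** Let $\mathcal M(\Lambda,K)$ be holomorphic and polynomially bounded on $\operatorname{Re}\Lambda\ge-1$ for each $K$. Suppose that the multiplier $\mathcal M(-1+i\tau,K)$ maps $\mathcal E$ to $\mathcal E'$ with norm at most $A$. Then the operator $\mathcal M$ is causal, and $[\mathcal Mf]_{\mathcal E',\sigma}\le C_\sigma A[f]_{\mathcal E,\sigma}$.

*Proof.* Causality is the Paley–Wiener theorem. It gives $\beta_l\mathcal M\beta_{l'}f=0$ for $l<l'-1$. Since $e^T\mathcal Mf=\mathcal M(-1+i\tau)(e^Tf)$, we have $|\beta_l\mathcal M\beta_{l'}f|_{\mathcal E'}\lesssim Ae^{l'-l}|\beta_{l'}f|_{\mathcal E}$. Now sum over $l'$. ∎

Our weights at $-1+i\tau$ and at $i\tau$ are comparable, so the hypothesis can be checked with either.

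### 1.6 Results

We consider initial data

$$\eta_0=\varepsilon N_0(\varepsilon x),\qquad u_{0,h}=(2h_0z-z^2)\mathbf e_1+\varepsilon^2\Theta_0(\varepsilon x,z/h_0),\tag{1.4}$$

where $h_0=1+\eta_0$. The component $u_{0,z}$ is determined by incompressibility and the wall condition. We assume

$$\int N_0=0,\qquad\Theta_0(\cdot,0)=0,\qquad\|N_0\|_{H^s(\mathbb T_L)}+\|\Theta_0\|_{H^s(\mathbb T_L\times(0,1))}\le M.\tag{1.5}$$

Here $s$ is a fixed large integer and $M$ is arbitrary. Solutions are variational solutions in the sense of Definition 2.2, a class that contains every solution smooth up to $t=0$. We write $\mathsf S(T)$ for the flow of (KS).

**Theorem 1.3.** Let $d\in\{1,2\}$, $\theta\in(0,\pi)$, $0<R<R_*$, and let $L_i,M,T_0>0$. There are $\varepsilon_0,C>0$ with the following property. For $\varepsilon<\varepsilon_0$ and data (1.4)–(1.5), problem (1.1) has a unique solution on $0\le t<T_0/\varepsilon^2$. On this interval,

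$$|N(T)-\mathsf S(T)N_0|_{\mathbb A}\le C\varepsilon,\qquad\|u-(2hz-z^2)\mathbf e_1\|_{L^\infty(\Omega(t))}\le C\varepsilon^2.\tag{1.6}$$

**Theorem 1.4.** Assume in addition (T). Then $\varepsilon_0$ can be taken independent of $T_0$, and the solution is global. Moreover:

1. $|N(T)|_{\mathbb A}\le C$, and the velocity bound in (1.6) holds, for all $T\ge0$.
2. For all $T_1\ge0$ and $0\le T\le T_0$, we have $|N(T_1+T)-\mathsf S(T)N(T_1)|_{\mathbb A}\le C(T_0)\varepsilon$.
3. Let $\mathscr A$ be the global attractor of (KS) among functions of zero mean. For every $\delta>0$ there are $T_\delta$ and $C_\delta$ such that $\operatorname{dist}_{\mathbb A}(N(T),\mathscr A)\le\delta+C_\delta\varepsilon$ for $T\ge T_\delta$.

Both theorems hold unconditionally for $R\le31$. On a vertical wall this whole range is supercritical. I expect that $R_*=\infty$, but do not prove it.

Condition (T) is sharp apart from the case of equality. If the inequality is strictly reversed, (KS) has exponentially growing solutions independent of $X_1$. Theorem 1.3 then rules out a bound as in item 1.

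For a hanging film, (T) is the Rayleigh–Taylor condition of [GGS], imposed only across the stream. Thus, for strong enough surface tension, the film does not drip even when its streamwise period is a large multiple of the critical length.

The paper is organized as follows.

- Section 2 rewrites the problem in a fixed strip.
- Section 3 proves the uniform linear estimates.
- Section 4 estimates the nonlinear terms, the initial layer and perturbations of (KS).
- Section 5 proves the two theorems.

## 2 Reformulation in a fixed domain

From now on $x$ denotes the moving coordinate $x-2t\mathbf e_1$. Extend $\eta$ to $0<y<1$ by

$$\hat\zeta(k,y)=\mathsf e_k(y)\hat\eta(k),\qquad\mathsf e_k(y)=\frac{\cosh|k|y}{\cosh|k|}.$$

We flatten the domain by $z=y(1+\zeta)$, whose Jacobian is $J=1+\zeta+y\partial_y\zeta$. The Piola map

$$Av=\big(J^{-1}v_h,\ v_z+J^{-1}y\nabla_x\zeta\cdot v_h\big)$$

sends solenoidal fields on the strip to solenoidal fields on $\Omega(t)$. It preserves the flux, which on the strip is $Q(v)=\int_0^1v_h\,dy$.

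For $\mathbb R^d$-valued $\psi$, let $\mathsf C\psi=(\partial_y\psi,-\operatorname{div}_x\psi)$. We define the unknowns $w$, $V$ and $Z$ by

$$u=A\Big(\mathsf C\big((1+\zeta)^3(y^2-\tfrac13y^3)\mathbf e_1\big)+w\Big),\qquad w=\varepsilon^2V,\qquad Z=(N,V).\tag{2.1}$$

For constant $\eta$ and $w=0$, this is the exact flat film of depth $h$. In general $Q(u)=\frac23h^3\mathbf e_1+Q(w)$, and

$$u=(1+\zeta)^2U(y)\mathbf e_1+b\,\nabla\zeta+Aw.\tag{2.2}$$

Here $b$ is polynomial in $y,\zeta,\nabla\zeta$ and $J^{-1}$.

For $k\neq0$ let $q(v)=\hat k\cdot Q(v)$. Let $D_k$ be the symmetric gradient with $\nabla_x$ replaced by $ik$, and let $\Xi_k=((\mathsf e_ky^2)'\mathbf e_1,-ik_1\mathsf e_ky^2)\in\mathbb V_k$. Define

$$
\begin{aligned}
B(w,v)&=R\int_0^1\big[(\lambda+ik_1(U-2))\,w\cdot\bar v+U'w_z\bar v_1\big]+2\int_0^1D_kw:\overline{D_kv},\\
\ell(v)&=\varepsilon^{-1}\big[B(\Xi_k,v)-2\overline{v_1(1)}\big]+i|K|(2c_\theta+3|K|^2)\,\overline{q(v)}.
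\end{aligned}
$$

**Lemma 2.1.** With $\Lambda$ standing for $\partial_T$, system (1.2) becomes

$$
\partial_TN+\operatorname{div}_XQ(V)+\partial_1\big(2N^2+\tfrac23\varepsilon N^3\big)=0,\qquad B(\hat V,v)+\hat N\ell(v)=\widehat{\mathsf F(Z)}(v)\quad(v\in\mathbb V_k).\tag{2.3}
$$

The functional $\varepsilon^2\mathsf F(Z)(v)$ is a finite sum of terms of the following types, with derivatives taken in $(t,x,y)$:

- (I) $\int b(y,\xi)\,\mathsf d\,\partial^\alpha v$, where $\partial^\alpha$ is a spatial derivative of order at most one and $b(y,0)=0$;
- (II) $\int b(y,\xi)\,\mathsf d\,\mathsf d'\,v$;
- (III) $\int b(y,\zeta,\nabla\zeta)\,\partial_tw\,v$, where $b(y,0,0)=0$;
- (IV) $W\int\nabla\operatorname{div}\mathsf k(\nabla\eta)\cdot Q(v)\,dx$, where $\mathsf k(a)=a\big((1+|a|^2)^{-1/2}-1\big)$.

Here $\xi=(\zeta,\nabla\zeta,\partial_t\zeta,w)$, and $\mathsf d,\mathsf d'$ are components of $(\nabla\zeta,\nabla^2\zeta,\partial_t\zeta,\nabla\partial_t\zeta,w,\nabla w)$. The coefficients $b$ are polynomials in $y,\xi,J^{-1}$ that do not depend on $\varepsilon$.

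*Proof.* The first equation follows from the formula for $Q(u)$.

For the second, insert (2.2) and the test field $Av$ in (1.2). Physical derivatives transform as

$$\partial_z=J^{-1}\partial_y,\qquad\partial_{x_i}\to\partial_{x_i}-yJ^{-1}(\partial_{x_i}\zeta)\partial_y,\qquad\partial_t\to\partial_t-yJ^{-1}(\partial_t\zeta)\partial_y.$$

The only bulk terms that contain neither a factor $\mathsf d$ nor $\partial_tw$ are

$$\int U'\partial_yv_1+\int(1+\zeta)^2U'\partial_{x_1}v_z.$$

The first equals $2\int Q_1(v)\,dx$ and cancels the streamwise gravity. The second acquires a factor $\partial_{x_1}\zeta$ after an integration by parts.

Each of $\nabla u$, $\partial_tu$ and $\nabla(Av)$ is affine in the variables $\nabla^2\zeta$, $\nabla\partial_t\zeta$, $\nabla w$ and $\partial_tw$. In $\nabla(Av)$, the factor $\nabla^2\zeta$ multiplies $v$ and not $\nabla v$. Subtracting the linear part therefore leaves terms of types (I)–(IV).

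It remains to identify the linear part. The potential in (2.1) equals $(z^2-z^3/3+\zeta z^2)\mathbf e_1$. So the linearized Eulerian perturbation of the velocity is $\hat w+\hat\eta\,\Xi_k$, and it enters through $B$. For a physical test field, the flat flow contributes

$$\int_\Omega U'(z)(\partial_zv_1+\partial_{x_1}v_z)-2\int Q_1(v)\,dx=-2\int\eta\,(v_1-v_z\partial_{x_1}\eta)\big|_{z=h}\,dx.$$

Its linear part is $-2\hat\eta\,\overline{v_1(1)}$. The surface term gives $i|k|(2c_\theta+W|k|^2)\hat\eta\,\overline{q(v)}$. Dividing by $\varepsilon^2$ yields (2.3). ∎

The data (1.4) correspond to $w_0=\mathsf C\psi_0$, where

$$\psi_0=(\eta_0-\zeta_0)z^2\mathbf e_1+\varepsilon^2h_0\int_0^{z/h_0}\Theta_0(X,y')\,dy',\qquad z=y(1+\zeta_0).$$

We have $|\partial_y^r(\mathsf e_k-1)|\lesssim|k|^2\langle k\rangle^r$. Hence $V_0=\varepsilon^{-2}w_0$ is bounded in $H^{s-4}(\mathbb T_L\times(0,1))$ by a constant depending on $M$.

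**Definition 2.2.** Let $\dot N_0$ be the initial value of $\partial_TN$ given by (2.3). A *solution* on $[0,T_1)$ is a real pair $Z=(N,V)$ such that:

- $J>0$;
- $\mathbf 1_{T>0}(N-N_0-T\dot N_0,\,V-V_0)$ has finite $\mathcal X$ norm after multiplication by any cutoff in $C_c^\infty(-\infty,T_1)$;
- (2.3) holds in distributions for $0<T<T_1$.

In (III), $b\,\partial_tw$ is read as $\partial_t(bw)-w\,\partial_tb$. For such a solution, $\eta$ is $C^1$, $u$ is continuous, and $\nabla u$ is continuous in time with values in $L^2$.

We now add a damping term to both sides of (2.3). Fix $\gamma$ such that $\gamma+p(K)\ge2+\frac12|K|^4$ for all $K\in\mathbb R^d$. Choose a smooth function $a(T)$ with values in $[0,1]$ in one of two ways:

- (A) $a\equiv1$, and (T) holds;
- (B) $a=1$ for $T\le T_0$ and $a=0$ for $T\ge T_0+1$. We may assume $T_0\ge1$.

Define

$$
\begin{gathered}
\mathcal LZ=\big((\partial_T+\gamma)N+\operatorname{div}_XQ(V),\ B(\hat V,\cdot)+\hat N\ell\big),\\
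\Phi(N)=\gamma aN-2\partial_1N^2,\qquad\mathcal N(Z)=\big(\Phi(N)-\tfrac23\varepsilon\partial_1N^3,\ \mathsf F(Z)\big).
\end{gathered}
$$

Wherever $a=1$, the equation $\mathcal LZ=\mathcal N(Z)$ is (2.3). Case (A) will give Theorem 1.4, and case (B) will give Theorem 1.3.

## 3 Resolvent estimates in Wiener–Sobolev spaces

Let $\mathcal D_0=\Lambda+\gamma+p(K)$. For $\operatorname{Re}\Lambda\ge-1$ and $K\neq0$, we have $|\mathcal D_0|\simeq|\Lambda|+|K|^4\ge E$.

**Proposition 3.1.** Let $R<R_*$, let $\varepsilon$ be small, and let $\operatorname{Re}\Lambda\ge-1$ and $K\ne0$. The system

$$(\Lambda+\gamma)N+i|K|q(V)=f,\qquad B(V,\cdot)+N\ell=F\tag{3.1}$$

has a unique solution in $\mathbb C\times\mathbb V_k$. It satisfies $\|(N,V)\|_{\mathcal X}\le m\|(f,F)\|_{\mathcal Y}$, where

$$m\lesssim1+\varepsilon j^2,\qquad\sup_{\Lambda,K}\varepsilon m\to0\quad\text{as }\varepsilon\to0.\tag{3.2}$$

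If $F=0$, then also

$$\omega\,|N-f/\mathcal D_0|\lesssim\varepsilon j^2\|(f,0)\|_{\mathcal Y}.\tag{3.3}$$

For $K=0$ and $N=f=0$, the second equation is uniquely solvable, with $\|V\|_\lambda\lesssim\|F\|^*_\lambda$.

*Proof.* We divide the proof into five steps.

#### Step 1: the problem with prescribed stress

We have $|B(w,v)|\lesssim\|w\|_\lambda\|v\|_\lambda$. Korn's inequality in a strip [B1, Lemma 2.7], read frequency by frequency, gives $\|D_kv\|^2\gtrsim\|v\|_0^2$. Since $\|v_z\|\le|k|\|v_h\|$, it follows that

$$
\begin{aligned}
\operatorname{Re}B(v,v)&\ge c_1\|v\|_0^2+\big(R\operatorname{Re}\lambda-C\min(1,|k|)\big)\|v\|^2,\\
|\operatorname{Im}B(v,v)|&\ge\big(R|\operatorname{Im}\lambda|-C\langle k\rangle\big)\|v\|^2.
\end{aligned}\tag{3.4}
$$

Recall that $\operatorname{Re}\lambda\ge-\varepsilon^2$. There are therefore constants $k_-,k_+,\lambda_+>0$ such that $|B(v,v)|\simeq\|v\|_\lambda^2$ outside

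$$\mathcal K=\{k_-\le|k|\le k_+,\ |\lambda|\le\lambda_+\}.$$

We choose them so that also $\operatorname{Re}B(v,v)\gtrsim\|v\|_0^2$ when $|k|\notin[k_-,k_+]$. Outside $\mathcal K$, the Lax–Milgram theorem shows that $B$ is uniformly invertible. This settles the case $K=0$. Until Step 5 we assume $K\neq0$ and $(\lambda,k)\notin\mathcal K$.

Since $|k||q(v)|=|v_z(1)|$ and $|v_z(1)|^2\le2|k|\|v\|^2$, we have

$$|q(v)|^2\lesssim\langle k\rangle^{-1}\|v\|^2\le g\|v\|_\lambda^2.\tag{3.5}$$

The field with $v_h=\hat k\,(y^2e^{\langle k\rangle(y-1)})'$ has $q(v)=1$ and $\|v\|_\lambda^2\lesssim1/g$. So the dual norm of $\bar q$ is comparable to $g^{1/2}$.

Define $\chi,\chi^*\in\mathbb V_k$ by $B(\chi,v)=\overline{q(v)}$ and $B(v,\chi^*)=q(v)$ for all $v$. Put

$$G=q(\chi)=\overline{q(\chi^*)}=\overline{B(\chi,\chi)},\qquad H=\overline{\chi_1^*(1)}.$$

Coercivity and the trace inequality

$$\|v\|_{L^\infty}\lesssim\mu^{-1/4}\|v\|_\lambda\tag{3.6}$$

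give

$$\|\chi\|_\lambda^2\simeq\|\chi^*\|_\lambda^2\simeq|G|\simeq g,\qquad|H|\lesssim\mu^{-3/4}.\tag{3.7}$$

The effect of the wall is contained in the following claim:

$$\|\lambda\chi\|_0\to\infty\quad\text{as }|\lambda|\to\infty,\ \text{locally uniformly in }k\ne0.\tag{3.8}$$

Suppose it fails. Then along a sequence, $k$ converges to a nonzero limit and $\lambda\chi$ converges weakly in $H^1$ to some $\tilde\chi\in\mathbb V_k$. Passing to the limit in the equation for $\chi$ gives $R\int\tilde\chi\cdot\bar v=\overline{q(v)}$ for all $v\in\mathbb V_k$.

Let $\varphi=\int_0^y\hat k\cdot\tilde\chi_h$, and test with $v=(\hat k\vartheta',-i|k|\vartheta)$. We obtain

$$R\int_0^1(\varphi'\bar\vartheta'+|k|^2\varphi\bar\vartheta)=\overline{\vartheta(1)}.$$

Thus $\varphi''=|k|^2\varphi$. The no-slip condition gives $\varphi(0)=\varphi'(0)=0$, so $\varphi=0$. This is impossible when $\vartheta(1)\ne0$, and (3.8) follows.

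For $k_-\le|k|\le k_+$, (3.7) gives $\|\lambda\chi\|\lesssim1$. By (3.8), $\|\chi\|=o(\|\chi\|_0)$ as $|\lambda|\to\infty$. We enlarge $\lambda_+$ accordingly. Then (3.4) and (3.5) give, everywhere outside $\mathcal K$,

$$\operatorname{Re}G\gtrsim\|\chi\|_0^2\gtrsim\langle k\rangle^3|G|^2\simeq g\,\langle k\rangle^2/\mu.\tag{3.9}$$

#### Step 2: reduction to a scalar equation

Expanding the definition of $B$ for $|k|\le1$ gives

$$B(\Xi_k,v)-2\overline{v_1(1)}=iRk_1\int_0^1(2y^2-4y)\bar v_1+O\big(|\lambda|\|v\|+|k|^2\|v\|_0\big).\tag{3.10}$$

For all $k$ we have $\|\Xi_k\|\lesssim\langle k\rangle^{1/2}$ and $\|\Xi_k\|_0\lesssim\langle k\rangle^{3/2}$. Therefore

$$\|\ell\|_\lambda^*\lesssim|K|\langle k\rangle^{1/2}+\varepsilon|\Lambda|\langle k\rangle^{1/2}\mu^{-1/2}+|K|^3g^{1/2}\lesssim\omega.\tag{3.11}$$

The first term is bounded using (1.3). The second equals $|k|/\mu$ times $|\Lambda|/(|K|g^{1/2})$.

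Test the second equation of (3.1) with $\chi^*$ and use $B(\Xi_k,\chi^*)=q(\Xi_k)=\hat k_1$. The first equation becomes $\mathcal DN=f-i|K|F(\chi^*)$, where

$$\mathcal D=\Lambda+\gamma-i\varepsilon^{-1}|K|(\hat k_1-2H)+|K|^2(2c_\theta+3|K|^2)G.\tag{3.12}$$

So (3.1) is uniquely solvable when $\mathcal D\ne0$. By (3.7) and (3.11),

$$m\lesssim1+E/|\mathcal D|.\tag{3.13}$$

#### Step 3: long waves

At $(\lambda,k)=(0,0)$ the form $B$ reduces to $\int w_h'\cdot\bar v_h'$. Hence $\chi^*_h=\hat k(y-y^2/2)+O(|\lambda|+|k|)$ in $H^1$ near the origin. Take $v=\chi^*$ in (3.10) and use $\int_0^1(2y^2-4y)(y-y^2/2)=-\frac8{15}$. We get

$$G=\tfrac13+O(|\lambda|+|k|),\qquad\hat k_1-2H=-\tfrac{8}{15}iRk_1\hat k_1+O(|\lambda|+|k|^2).$$

These bounds remain true for large $|\lambda|$ because $G$ and $H$ are bounded. Consequently, when $\varepsilon|K|^2\le1$,

$$|\mathcal D-\mathcal D_0|\lesssim\varepsilon|K||\Lambda|+\varepsilon|K|^3+|K|^4(\varepsilon^2|\Lambda|+\varepsilon|K|)\lesssim\varepsilon|K|^2|\mathcal D_0|.$$

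Fix $\delta_0>0$ small. For $\varepsilon|K|^2\le\delta_0$ we obtain $|\mathcal D|\simeq|\mathcal D_0|\gtrsim E$. Thus $m\lesssim1$, and (3.3) holds in this range.

#### Step 4: short waves

Let $\varepsilon|K|^2\ge\delta_0$. Then $j\gtrsim\varepsilon^{-1/2}$, and (1.3) gives

$$\gamma+\varepsilon^{-1}|K|\lesssim\varepsilon^{1/2}E.\tag{3.14}$$

The coefficient of $G$ in (3.12) is positive and comparable to $|K|^4$. It follows that $|\mathcal D|\gtrsim E$, except in the resonant range $|\Lambda|\simeq|K|^4g\simeq E$.

In that range we take real parts:

$$\operatorname{Re}\mathcal D\ge c|K|^4\operatorname{Re}G-2\varepsilon^{-1}|K||H|.$$

By (3.7) and (3.9), the ratio of the second term to the first is at most a constant times

$$\frac{|K|}{\varepsilon E}\,\frac{\mu^{1/4}}{\langle k\rangle^{2}}.$$

If $|\lambda|\le\langle k\rangle^2$, this is $O(\varepsilon^{1/2})$ by (3.14). Otherwise $\mu\simeq\varepsilon^2E$, so $|K|/(\varepsilon E)\simeq|k|/\mu$. The ratio is then $\lesssim(|k|/\mu)^{3/4}\lesssim\varepsilon^{3/8}$. In both cases $|\mathcal D|\gtrsim|K|^4\operatorname{Re}G$.

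In the resonant range, $|\lambda|\mu\lesssim\varepsilon^2|K|^4/\langle k\rangle$, so $|\lambda|\lesssim\varepsilon|K|^2\langle k\rangle^{-1/2}$. By (3.13) and (3.9),

$$m\lesssim\frac{g}{\|\chi\|_0^2}\lesssim\frac{\mu}{\langle k\rangle^2}\lesssim1+\varepsilon j^2\langle k\rangle^{-1/2}.\tag{3.15}$$

This proves the first bound in (3.2).

Suppose now that $\varepsilon m\ge c>0$ along a sequence with $\varepsilon\to0$. The sequence must lie in the resonant range. By (3.15), $c\lesssim\varepsilon+|k|^2\langle k\rangle^{-5/2}$, so $k$ stays in a compact subset of $\mathbb R^d\setminus\{0\}$. Also by (3.15), $|\lambda|\simeq\varepsilon^{-1}$. But then (3.8) gives

$$m\lesssim\frac{|\lambda|}{\|\lambda\chi\|_0^2}=o(\varepsilon^{-1}),$$

which is a contradiction.

Since $\varepsilon j^2\gtrsim1$ for short waves, (3.3) follows from (3.2) and $E\lesssim|\mathcal D_0|$.

#### Step 5: the region $\mathcal K$

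Here $|K|\simeq\varepsilon^{-1}$, $g\simeq1$ and $\omega\simeq\varepsilon^{-3}$. Put $\pi_0=i|K|(2c_\theta+3|K|^2)N$, so that $|\pi_0|\simeq\omega|N|$. Then (3.1) reads

$$B(V,\cdot)+\pi_0\bar q=F+O(\varepsilon^2|\pi_0|),\qquad q(V)=\frac{f}{i|K|}+O(\varepsilon^2|\pi_0|).$$

The left sides define a Fredholm operator of index zero in the variables $(V_h,\pi_0)$. It depends continuously on $(\lambda,k)$.

We show that it is injective for $\operatorname{Re}\lambda\ge0$. Let $(V,\pi_0)$ be in its kernel and set $\varphi=\int_0^y\hat k\cdot V_h$, so that $\varphi(1)=0$. Test with $(\hat k\vartheta',-i|k|\vartheta)$, where $\vartheta(1)=0$. As in Squire's transformation, we find that $\varphi$ solves (OS) with wavenumber $|k|$, $\alpha=Rk_1$ and $\varsigma=R(\lambda-2ik_1)$. Since $R<R_*$, we get $\varphi=0$, and so $V_z=0$. Then $0=\operatorname{Re}B(V,V)\ge2\|D_kV\|^2$. Hence $V=0$, and therefore $\pi_0=0$.

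By compactness, the inverse is uniformly bounded on $\mathcal K\cap\{\operatorname{Re}\lambda\ge-\varepsilon^2\}$ for small $\varepsilon$. A Neumann series absorbs the $O(\varepsilon^2)$ terms and gives $m\lesssim1$. Estimate (3.3) follows as in Step 4. ∎

Let $\mathcal S=(\mathcal S_1,\mathcal S_2)$ be the solution operator of (3.1), and let $\mathcal G=(\partial_T+\gamma+p)^{-1}$. Their symbols are holomorphic in $\Lambda$, so both operators are causal.

**Corollary 3.2.** For fixed $\sigma\ge0$ and $\mathbf h=(f,F)$,

$$[\mathcal S\mathbf h]_{\mathcal X,\sigma}\le o(\varepsilon^{-1})[\mathbf h]_{\mathcal Y,\sigma},\qquad[\mathcal S\mathbf h]_{\mathcal X,\sigma}\lesssim[\mathbf h]_{j^2\mathcal Y,\sigma},\tag{3.16}$$

$$[\mathcal S_1\mathbf h]_1\lesssim[\mathbf h]_{\mathcal Y},\qquad[\mathcal S_1\mathbf h]_1\lesssim[\mathbf h]_{\langle K\rangle^3\langle\tau\rangle^{-1}\mathcal Y},\tag{3.17}$$

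$$[\mathcal S_1(f,0)-\mathcal Gf]_{\omega,\sigma}\lesssim\varepsilon[(f,0)]_{j^2\mathcal Y,\sigma},\tag{3.18}$$

$$[\mathcal Gf]_{1,\sigma}\lesssim[f]_{L^2,\sigma},\quad[\mathcal Gf]_{g^{-1/2},\sigma}\lesssim[f]_{1/|K|,\sigma},\quad[\mathcal Gf]_{\omega,\sigma}\lesssim[f]_{g^{-1/2}/|K|,\sigma}.\tag{3.19}$$

*Proof.* We apply Lemma 1.2 throughout. Estimates (3.16) and (3.18) come from (3.2) and (3.3). For (3.17), use $m\lesssim j^2$, $\omega\gtrsim j^2$ and $\omega\gtrsim\langle\tau\rangle/|K|$.

For the first bound in (3.19), use the Cauchy–Schwarz inequality, $\|1/\mathcal D_0\|_{L^2_\tau}\lesssim|K|^{-2}$ and $\sum_{K\ne0}|K|^{-4}<\infty$. The other two follow from $|K|g^{-1/2}\lesssim|\mathcal D_0|$ and $E\lesssim|\mathcal D_0|$. ∎

## 4 A priori estimates

### 4.1 Bounds for the nonlinear terms

Write $\mathcal N(Z)=(\Phi(N),0)+\mathcal N^\flat(Z)$.

**Lemma 4.1.** Let $[Z]_{\mathcal X},[Z']_{\mathcal X}\le M'$, and let $\varepsilon$ be small depending on $M'$. Then

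$$[\mathcal N^\flat(Z)-\mathcal N^\flat(Z')]_{\mathcal Y,\sigma}\le C(M')\,\varepsilon\,[Z-Z']_{\mathcal X,\sigma},$$

$$[(\Phi(N)-\Phi(N'),0)]_{j^2\mathcal Y,\sigma}\le C\big(1+[N]_\omega+[N']_\omega\big)[N-N']_{\omega,\sigma}.$$

*Proof.* All the maps are local in time. After inserting cutoffs, it suffices to prove the estimates in the global norms $|\cdot|$. The bounds for $\Phi$ and for $\varepsilon\partial_1N^3$ follow from (1.3), since $j^2g^{-1/2}$ is an algebra weight.

For functions on the strip let

$$|\phi|_{(r)}=\sum_K\int\|\hat\phi\|_{L^r_y}\,d\tau.$$

Let $|\phi|_{(\infty)}^+$ be the same norm for $r=\infty$ with the extra weight $\langle\lambda\rangle^{1/2}$. Both $|\cdot|_{(\infty)}$ and $|\cdot|^+_{(\infty)}$ are algebra norms, and Hölder's inequality holds in the index $r$.

From (1.3) and the definition of $\omega$,

$$\omega\gtrsim\langle\lambda\rangle^{1/2}+|K|\langle k\rangle^{1/2}+|K||\Lambda|^{1/2}+|\Lambda|\langle k\rangle^{3/2}/|K|.$$

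Each spatial derivative of $\zeta$ costs a factor $|k|$, and taking the $L^2_y$ norm gains $\langle k\rangle^{-1/2}$. Hence

$$|\zeta|^+_{(\infty)}\lesssim\varepsilon|Z|_{\mathcal X},$$

$$|\nabla\zeta|^+_{(\infty)}+|(\partial_t\zeta,w)|_{(\infty)}+|(\nabla^2\zeta,\nabla\partial_t\zeta,\nabla w)|_{(2)}\lesssim\varepsilon^2|Z|_{\mathcal X}.\tag{4.1}$$

Expand the coefficients $b$ in power series. Those that vanish at the origin are $O(\varepsilon)$ in the relevant algebra, with Lipschitz constant $O(\varepsilon)$ as functions of $Z$. We now estimate the four types of terms in the dual norm.

*Types (I) and (II).* A term (I) is bounded by $|b|_{(\infty)}|\mathsf d|_{(2)}=O(\varepsilon^3)$. By (3.6), a term (II) is bounded by $C|\mathsf d|_{(2)}|\mathsf d'|_{(2)}=O(\varepsilon^4)$.

*Type (III).* Let $\lambda_1$ and $\lambda_2$ be the time frequencies of $b$ and $w$, and let $\lambda=\lambda_1+\lambda_2$. Then

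$$|\lambda_2|\,\|\hat w\|\,\|v\|\le|\lambda_2|^{1/2}\|\hat w\|\,\big(|\lambda|^{1/2}+|\lambda_1|^{1/2}\big)\|v\|\lesssim\langle\lambda_1\rangle^{1/2}\|\hat w\|_{\lambda_2}\|v\|_\lambda.$$

So this term is bounded by $C|b|^+_{(\infty)}\varepsilon^2|Z|_{\mathcal X}=O(\varepsilon^3)$.

*Type (IV).* The weight $\nu=1+|K|^2\langle k\rangle^{-3/2}$ is increasing and doubling in $|K|$, so it is an algebra weight. Moreover,

$$|K|\nu\lesssim j^3\langle k\rangle^{3/2}\lesssim\varepsilon^{-1}\omega.$$

Hence $|\nabla\eta|_\nu\lesssim\varepsilon|Z|_{\mathcal X}$, and $|\mathsf k(\nabla\eta)|_\nu=O(\varepsilon^3)$ because $\mathsf k$ is cubic at the origin. By (3.5) and $W|k|^2g^{1/2}\le3\nu$, the term is $O(\varepsilon^3)$.

The estimates are multilinear, so they also give Lipschitz constants $O(\varepsilon^3)$. Dividing by $\varepsilon^2$ finishes the proof. ∎

### 4.2 The initial layer

We extend the data to a function $Z^0=Z^a+Z^f$ supported in $|T|<1$. The slow part is

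$$
\begin{aligned}
N^a&=\beta(T)\big(N_0-T(pN_0+2\partial_1N_0^2)\big),\\
V^a_h&=R\big(\tfrac43y-\tfrac23y^3+\tfrac16y^4\big)\partial_1N^a\,\mathbf e_1-U(y)\nabla_X\big(c_\theta N^a-\tfrac32\Delta N^a\big)-\tfrac43\varepsilon y(N^a)^3\mathbf e_1.
\end{aligned}
$$

The fast part, with $t=T/\varepsilon^2$, is

$$V^f=\beta(t)\big(V_0-V^a(0)\big),\qquad N^f=-T\beta(t)\operatorname{div}_XQ\big(V_0-V^a(0)\big).$$

Then $Z^0(0)=(N_0,V_0)$ and $\partial_TN^0(0)=\dot N_0$. Put

$$r=\mathcal LZ^0-\mathcal N(Z^0),\qquad r_*=(\partial_T+\gamma+p)N^a-\Phi(N^0),\qquad r^\flat=\mathbf 1_{T>0}\big(r-(r_*,0)\big).$$

**Lemma 4.2.** With constants depending on $M$,

$$[Z^0]_{\mathcal X}+[(\mathbf 1_{T>0}r_*,0)]_{j^2\mathcal Y}+[\mathcal Sr^\flat]_{\mathcal X}\lesssim1,\qquad[N^f]_1+[\mathcal S_1r^\flat]_1\lesssim\varepsilon.$$

*Proof.* The bounds on $Z^0$ and $N^f$ follow from their formulas, since $N^f$ is $\varepsilon^2$ times a smooth function of $t$.

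For the residuals we introduce some terminology. A function is *slow* if it is supported in $|T|\le1$ and its Fourier coefficients in $X$, together with two $T$-derivatives, are $O(\langle K\rangle^{-8})$. It is *fast* if the same holds with $t$ in place of $T$. We use the same words for functionals, measured in the norm dual to $\|v\|_{L^\infty}$. Terms containing $v'$ are put in this form by an integration by parts in $y$. Only finitely many derivatives of the data are used, and this fixes $s$.

Direct integration gives

$$\operatorname{div}_XQ(V^a)=pN^a-\tfrac23\varepsilon\partial_1(N^a)^3.$$

So the first component of $r-(r_*,0)$ is

$$(\partial_T+\gamma)N^f+\operatorname{div}_XQ(V^f)+\tfrac23\varepsilon\partial_1\big((N^0)^3-(N^a)^3\big).$$

This is fast and vanishes at $T=0$. The function $r_*$ is the sum of a slow function and a fast function, both of which vanish at $T=0$.

Apart from its last term, $V^a$ was chosen to satisfy

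$$\int_0^1\Big[\partial_yV^a_h\cdot\bar v_h'+R\,\partial_1N^a(2y^2-4y)\bar v_1+\nabla_X(2c_\theta N^a-3\Delta N^a)\cdot\bar v_h\Big]dy=0.$$

By the expansion leading to (3.10), this is the part of order one in the momentum equation. Every other linear term carries a factor $k=\varepsilon K$ or $\lambda=\varepsilon^2\partial_T$. Every term of $\mathsf F$ carries a factor $\varepsilon$, by Lemma 2.1. The momentum residual of $Z^a$ is therefore $\varepsilon$ times a slow functional. Adding $Z^f$ changes it by a fast functional.

After multiplication by $\mathbf 1_{T>0}$, the time transform of a slow function is $O(\langle\tau\rangle^{-1})$, and that of a fast function is $O(\varepsilon^2\langle\varepsilon^2\tau\rangle^{-1})$. The exponent improves to $-2$ if the function vanishes at $T=0$. Since $g^{-1/2}\lesssim\langle K\rangle^{3/2}\langle\varepsilon^2\tau\rangle^{1/2}$, the bound for $r_*$ follows. Using also (3.6), we get

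$$\|\widehat{r^\flat}\|_{\mathcal Y}\lesssim\langle K\rangle^{-6}\Big(\varepsilon\langle\tau\rangle^{-1}\langle\varepsilon^2\tau\rangle^{-1/4}+\varepsilon^2\langle\varepsilon^2\tau\rangle^{-5/4}\Big).$$

The sum and integral of the right side is $O(1)$ against the weight $j^2\le\langle K\rangle^2$. It is $O(\varepsilon)$ against the weight $\langle K\rangle^3\langle\tau\rangle^{-1}$. We conclude by (3.16) and (3.17). ∎

### 4.3 Uniform bounds for the limit equation

We will use repeatedly that, for $0\le r\le2$,

$$\sup_K\langle K\rangle^re^{-T(\gamma+p)}\lesssim T^{-r/4}e^{-T},\qquad\sum_K\langle K\rangle e^{-T(\gamma+p)}\lesssim T^{-3/4}e^{-T}.\tag{4.2}$$

**Lemma 4.3.** In case (A) or (B) there is $\varrho>0$ with the following property. For each $M'$ there are $T'$ and $M''$ such that every real solution of zero mean of

$$(\partial_T+\gamma+p)n=\Phi(n),\qquad|n(T_1)|_{\mathbb A}\le M',$$

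exists for all later times. It satisfies $|n(T)|_{\mathbb A}\le M''$ for $T\ge T_1$, and $|n(T)|_{\mathbb A}\le\varrho$ for $T\ge T_1+T'$.

The cubic functional in the proof is related to the Kármán–Howarth–Monin identity used in [GJO].

*Proof.* Local existence in $\mathbb A$ follows from (4.2). So does the bound

$$|n(T)|_{\mathbb A}\le e^{T_1-T}|n(T_1)|_{\mathbb A}+C\int_{T_1}^T(T-S)^{-3/4}e^{S-T}\big(\|n\|_2+\|n\|_2^2\big)\,dS.$$

It therefore suffices to prove the two bounds in $L^2$. The nonlinearity conserves the $L^2$ norm, so this norm grows at most exponentially. In case (B) it decays exponentially after time $T_0+1$, and we are done.

Consider case (A), and let a bar denote the average in $X_1$. The function $\bar n$ solves $\partial_T\bar n+p\bar n=0$, so it decays exponentially by (T). After a time depending only on $M'$, we may assume $\|\bar n\|_2\le1$. The remainder $\tilde n=n-\bar n$ solves

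$$\partial_T\tilde n+2\partial_1\tilde n^2+4\bar n\,\partial_1\tilde n+p\tilde n=0.$$

With $e=\|\tilde n\|_2^2$ and $\mathfrak d=\|\Delta\tilde n\|_2^2$, we have $e'\le-\mathfrak d+C_0e$ and $|e'|\lesssim\mathfrak d$.

Let $P$ be the projection on frequencies $|K|\le K_*$. Put

$$v=P\tilde n,\qquad\psi=\partial_1^{-1}v\quad(\bar\psi=0),\qquad I=\int v^2\psi.$$

Let $C_*$ denote constants that depend on $K_*$. Then $|I|\le C_*e^{3/2}$, and

$$I'=2\int\Sigma\,P(\tilde n^2)+O(C_*e^{3/2}),\qquad\Sigma=2\psi\,\partial_1v+v^2+\overline{v^2}.$$

An integration by parts gives

$$\int\Sigma v^2=\tfrac13\int v^4+\int\big(\overline{v^2}\big)^2\gtrsim\|v\|_2^4\ge e^2-2K_*^{-4}e\mathfrak d.$$

Since $d\le2$, we have $|\tilde n|_{\mathbb A}+\|\nabla\tilde n\|_2\lesssim(e\mathfrak d)^{1/4}$. It follows that

$$\|\Sigma\|_2\lesssim(e\mathfrak d)^{1/2},\qquad\|P(\tilde n^2)-v^2\|_2\lesssim K_*^{-1}(e\mathfrak d)^{1/2}.$$

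Thus $I'\ge ce^2-CK_*^{-1}e\mathfrak d-C_*e^{3/2}$, with $c$ and $C$ independent of $K_*$.

Set $\mathfrak e=e-A_0I/e$, where $A_0=(C_0+2)/c$. Then

$$\mathfrak e'\le-\mathfrak d-2e+A_0CK_*^{-1}\mathfrak d+A_0C_*\big(e^{1/2}+e^{-1/2}\mathfrak d\big).$$

First choose $K_*$ large, and then choose $e_0$ large. Whenever $e\ge e_0$, we obtain $e/2\le\mathfrak e\le2e$ and $\mathfrak e'\le-e$. Hence $e$ is bounded, and it enters $[0,4e_0]$ permanently within a time depending only on $M'$. ∎

In case (A), one more application of (4.2) gives an absorbing ball in $\mathbb A^1$, which is compact in $\mathbb A$. A continuous semigroup with a compact absorbing set has a global attractor [T, Theorem I.1.1]. This is the set $\mathscr A$ of Theorem 1.4.

**Lemma 4.4.** Given $M$ and $M'$, there are $\delta,\Gamma,C>0$, independent of $\varepsilon$, with the following property. Let $\rho$ be real with zero mean, and suppose that

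$$\rho=N^f\ \text{ for }T<0,\qquad[\rho]_\omega\le M',\qquad[\rho]_1\le\delta.$$

Then the problem

$$(\partial_T+\gamma+p)n=\Phi(n+\rho)\ \text{ for }T>0,\qquad n=N^a\ \text{ for }T\le0,\tag{4.3}$$

has a unique global solution $n[\rho]$. The map $\rho\mapsto n[\rho]$ is causal, and

$$[n[\rho]]_\omega\le C,\qquad[n[\rho]-n[\rho']]_{\omega,\Gamma}\le C[\rho-\rho']_{\omega,\Gamma}.$$

*Proof.* Apply Lemma 4.3 to a ball of $\mathbb A$ that contains $N_0$ and has radius at least $\varrho+1$. On each successive interval of length $T'$, compare $n$ with the unperturbed solution having the same initial value. By (4.2) and the singular Gronwall inequality, the difference is at most $C\delta\le1$ in $\mathbb A$. So $n$ is back in the ball at the end of each interval. It is therefore global and bounded in $\mathbb A$, and by (4.2) it is bounded in $\mathbb A^1$.

Since $\omega\gtrsim\langle K\rangle$, the function $\rho$ is also bounded in $\mathbb A^1$. Hence $\Phi(n+\rho)$ is bounded in $L^2_X$. Equation (4.3) is equivalent to

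$$n-N^a=\mathcal G\big(\Phi(n+\rho)-\Phi(N^0)-\mathbf 1_{T>0}r_*\big).\tag{4.4}$$

Apply the three estimates (3.19) in turn, using the algebra property after the first and the second. This bounds $n$ with weight $1$, then with weight $g^{-1/2}$, and finally with weight $\omega$.

For differences, note that $\int_0^\infty S^{-1/4}e^{-\Gamma S}\,dS=C\Gamma^{-3/4}$. For large $\Gamma$, Duhamel's formula therefore gives

$$\sup_Te^{-\Gamma T}|n-n'|_{\mathbb A}\lesssim\sup_Te^{-\Gamma T}|\rho-\rho'|_{\mathbb A}.$$

By (4.2), the same bound holds in $\mathbb A^1$. Now apply (3.19) three times, with $\sigma=\Gamma$, to the difference of the two equations (4.4). ∎

## 5 Proof of Theorems 1.3 and 1.4

#### Step 1: the iteration map

For $M_1,M_2\ge1$ let

$$\mathfrak B=\{Z\text{ real}:\ Z=Z^0\text{ for }T<0,\ [N]_\omega\le M_1,\ [(0,V)]_{\mathcal X}\le M_2\}.$$

This set is complete for the metric $[\cdot]_{\mathcal X,\Gamma}$. We look for a fixed point of

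$$\mathcal R(Z)=Z^0+\mathcal S\big(\mathcal N(Z)-\mathcal N(Z^0)-\mathbf 1_{T>0}r\big).$$

Such a fixed point solves $\mathcal LZ=\mathcal N(Z)$ for $T>0$.

The map $\mathcal R$ need not be a contraction, because $\Phi$ is not small. We therefore separate the KS part from its first component. Put

$$f_N=\Phi(N)-\Phi(N^0)-\mathbf 1_{T>0}r_*,\qquad\rho[Z]=\mathcal R_1(Z)-N^a-\mathcal Gf_N.$$

Explicitly,

$$\rho[Z]=N^f-\mathcal S_1r^\flat+\big(\mathcal S_1(f_N,0)-\mathcal Gf_N\big)+\mathcal S_1\big(\mathcal N^\flat(Z)-\mathcal N^\flat(Z^0)\big).$$

By causality, $\rho[Z]=N^f$ for $T<0$. Lemmas 4.1 and 4.2 and estimates (3.16)–(3.18) give, for $Z,Z'\in\mathfrak B$,

$$
\begin{gathered}
[\rho[Z]]_\omega\le C(M)+o(1),\qquad[\rho[Z]]_1\le C(M,M_1,M_2)\,\varepsilon,\\
[\rho[Z]-\rho[Z']]_{\omega,\Gamma}\le o(1)\,[Z-Z']_{\mathcal X,\Gamma}.
\end{gathered}\tag{5.1}
$$

Here $o(1)\to0$ as $\varepsilon\to0$, with $M,M_1,M_2,\Gamma$ fixed. This is where the improvement from $O(\varepsilon^{-1})$ to $o(\varepsilon^{-1})$ in (3.2) is used.

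Define the causal map

$$\mathcal T(Z)=\big(\rho[Z]+n[\rho[Z]],\ \mathcal R_2(Z)\big).$$

By (4.4) and uniqueness for (4.3), $Z=\mathcal T(Z)$ on an interval $T<T_1$ if and only if $Z=\mathcal R(Z)$ on that interval.

#### Step 2: existence

Apply Lemma 4.4 with $M'=C(M)+1$. This fixes $\delta$ and $\Gamma$. For small $\varepsilon$, it bounds $[\mathcal T_1(Z)]_\omega$ by a constant independent of $M_1$ and $M_2$. Choose $M_1$ to exceed this constant by at least $1$.

By (3.16) and Lemmas 4.1 and 4.2,

$$[(0,\mathcal R_2(Z))]_{\mathcal X}\le C(M,M_1)+o(1).$$

Choose $M_2\ge C(M,M_1)+2$. We may also assume that $Z^0\in\mathfrak B$. For small $\varepsilon$, the map $\mathcal T$ sends $\mathfrak B$ into itself, with both bounds improved by at least $1$.

The same estimates give

$$
\begin{aligned}
[\mathcal T_1Z-\mathcal T_1Z']_{\omega,\Gamma}&\le o(1)[Z-Z']_{\mathcal X,\Gamma},\\
[(0,\mathcal T_2Z-\mathcal T_2Z')]_{\mathcal X,\Gamma}&\le C_1[N-N']_{\omega,\Gamma}+o(1)[Z-Z']_{\mathcal X,\Gamma}.
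\end{aligned}
$$

So $\mathcal T$ is a contraction for the equivalent metric

$$[N-N']_{\omega,\Gamma}+(4C_1)^{-1}[(0,V-V')]_{\mathcal X,\Gamma}.$$

Its fixed point $Z$ satisfies $J>0$ by (4.1). It is a solution in the sense of Definition 2.2 wherever $a=1$. This means for all $T>0$ in case (A), and for $T<T_0$ in case (B).

#### Step 3: uniqueness

Let $Z'$ be another solution on $[0,T_1)$, where $a=1$, and extend it by $Z^0$ for $T<0$. Let $T_2\ge0$ be the largest time up to which $Z'=Z$. Suppose that $T_2<T_1$.

Let $Y$ be $Z'-Z$ multiplied by a cutoff in $C_c^\infty(-\infty,T_1)$ that equals $1$ near $T_2$. Put

$$Z_\iota=Z+Y-Y(\cdot-\iota),\qquad\iota>0.$$

Translations are continuous in $\mathcal X$ by dominated convergence. So for small $\iota$ we have $Z_\iota\in\mathfrak B$, and $Z_\iota=Z'$ for $T<T_2+\iota$.

On that interval, the distribution

$$\mathcal L(Z_\iota-Z^0)-\mathcal N(Z_\iota)+\mathcal N(Z^0)+\mathbf 1_{T>0}r$$

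is supported at $T=0$. It lies locally in $\mathcal Y$, because $\mathcal L$ maps $\mathcal X$ to $\mathcal Y$ by (3.5) and (3.11). The weights of $\mathcal Y$ decay no faster than $|\tau|^{-1/2}$, so $\mathcal Y$ contains no nonzero distribution supported at a single time. The displayed distribution therefore vanishes on the interval.

By causality, $Z_\iota=\mathcal R(Z_\iota)$ for $T<T_2+\iota$. Thus $Z_\iota=\mathcal T^l(Z_\iota)$ there for every $l$. Letting $l\to\infty$ gives $Z'=Z$ for $T<T_2+\iota$, which contradicts the choice of $T_2$.

#### Step 4: the error estimates

We have $N=n+\rho$, where $n$ solves (4.3) and $\sup_T|\rho|_{\mathbb A}\le C\varepsilon$ by (5.1). Where $a=1$, the equation $(\partial_T+\gamma+p)n_*=\Phi(n_*)$ is (KS).

Let $n_*$ be its solution with $n_*(T_1)=N(T_1)$. By Lemmas 4.3 and 4.4, both $n$ and $n_*$ are bounded in $\mathbb A$, uniformly in $T_1$. Estimate (4.2) and the singular Gronwall inequality give

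$$\sup_{T_1\le T\le T_1+T_0}|N-n_*|_{\mathbb A}\le C(T_0)\,\varepsilon.$$

Taking $T_1=0$ in case (B) gives the first bound in (1.6). Case (A) gives item 2 of Theorem 1.4.

By (2.2) and (4.1),

$$u=\big(2(1+\zeta)z-z^2\big)\mathbf e_1+O(\varepsilon^2)\quad\text{in }L^\infty.$$

Since $|\mathsf e_k-1|\le|k|$, we also have $\zeta-\eta=O(\varepsilon^2)$. This proves the velocity bounds. Together with $[N]_\omega\le M_1$, it completes item 1.

Finally, let $\delta>0$. Choose $T_\delta$ such that $\mathsf S(T_\delta)$ maps the zero-mean ball of item 1 into the $\delta$-neighbourhood of $\mathscr A$. Applying item 2 on the interval $[T-T_\delta,T]$ gives item 3. ∎

## References

[AW] D. Abraham, M. H. Wheeler, Global bifurcation for steady viscous roll waves on an incline, arXiv:2607.21142 (2026).

[BFLS] A. J. Babchin, A. L. Frenkel, B. G. Levich, G. I. Sivashinsky, Nonlinear saturation of Rayleigh–Taylor instability in thin films, *Phys. Fluids* 26 (1983).

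[B1] J. T. Beale, The initial value problem for the Navier–Stokes equations with a free surface, *Comm. Pure Appl. Math.* 34 (1981).

[B2] J. T. Beale, Large-time regularity of viscous surface waves, *Arch. Rational Mech. Anal.* 84 (1984).

[Be] T. B. Benjamin, Wave formation in laminar flow down an inclined plane, *J. Fluid Mech.* 2 (1957).

[Bn] D. J. Benney, Long waves on liquid films, *J. Math. and Phys.* 45 (1966).

[BHL] C.-M. Brauner, J. Hulshof, L. Lorenzi, Rigorous derivation of the Kuramoto–Sivashinsky equation in a 2D weakly nonlinear Stefan problem, *Interfaces Free Bound.* 13 (2011).

[BN] D. Bresch, P. Noble, Mathematical justification of a shallow water model, *Methods Appl. Anal.* 14 (2007).

[CEES] P. Collet, J.-P. Eckmann, H. Epstein, J. Stubbe, A global attracting set for the Kuramoto–Sivashinsky equation, *Comm. Math. Phys.* 152 (1993).

[DR] J. Duchon, R. Robert, Global vortex sheet solutions of Euler equations in the plane, *J. Differential Equations* 73 (1988).

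[GGS] F. Gancedo, R. Granero-Belinchón, S. Scrobogna, Surface tension stabilization of the Rayleigh–Taylor instability for a fluid layer in a porous medium, *Ann. Inst. H. Poincaré Anal. Non Linéaire* 37 (2020).

[GJO] M. Goldman, M. Josien, F. Otto, New bounds for the inhomogenous Burgers and the Kuramoto–Sivashinsky equations, *Comm. Partial Differential Equations* 40 (2015).

[G] J. Goodman, Stability of the Kuramoto–Sivashinsky and related systems, *Comm. Pure Appl. Math.* 47 (1994).

[H] G. M. Homsy, Model equations for wavy viscous film flow, *Lectures in Appl. Math.* 15 (1974).

[I] Yu. S. Il'yashenko, Global analysis of the phase portrait for the Kuramoto–Sivashinsky equation, *J. Dynam. Differential Equations* 4 (1992).

[K] S. Kaplan, Abstract boundary value problems for linear parabolic equations, *Ann. Scuola Norm. Sup. Pisa* 20 (1966).

[N] A. A. Nepomnyashchy, Stability of wavy conditions in a film flowing down an inclined plane, *Fluid Dynamics* 9 (1974).

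[NTW] T. Nishida, Y. Teramoto, H. A. Win, Navier–Stokes flow down an inclined plane: downward periodic motion, *J. Math. Kyoto Univ.* 33 (1993).

[P] F. C. Pinto, Nonlinear stability and dynamical properties for a Kuramoto–Sivashinsky equation in space dimension two, *Discrete Contin. Dynam. Systems* 5 (1999).

[S] G. Schneider, Global existence via Ginzburg–Landau formalism and pseudo-orbits of Ginzburg–Landau approximations, *Comm. Math. Phys.* 164 (1994).

[SM] G. I. Sivashinsky, D. M. Michelson, On irregular wavy flow of a liquid film down a vertical plane, *Progr. Theoret. Phys.* 63 (1980).

[SS] S. M. Sun, M. C. Shen, Justification of the linear long-wave approximation to viscous fluid flow down an inclined plane, *Quart. Appl. Math.* 52 (1994).

[T] R. Temam, *Infinite-Dimensional Dynamical Systems in Mechanics and Physics*, 2nd ed., Springer, 1997.

[Te] Y. Teramoto, On the Navier–Stokes flow down an inclined plane, *J. Math. Kyoto Univ.* 32 (1992).

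[TPP] R. J. Tomlin, D. T. Papageorgiou, G. A. Pavliotis, Three-dimensional wave evolution on electrified falling films, *J. Fluid Mech.* 822 (2017).

[U] H. Uecker, Self-similar decay of spatially localized perturbations of the Nusselt solution for the inclined film problem, *Arch. Rational Mech. Anal.* 184 (2007).

[UI] H. Ueno, T. Iguchi, A mathematical justification of a thin film approximation for the flow down an inclined plane, arXiv:1506.08489.

[USI] H. Ueno, A. Shiraishi, T. Iguchi, Uniform estimates for the flow of a viscous incompressible fluid down an inclined plane in the thin film regime, arXiv:1411.0089.

[Y] C.-S. Yih, Stability of liquid flow down an inclined plane, *Phys. Fluids* 6 (1963).
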